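\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{^{\mathrm T}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}

\title{A Center Theorem for Minimum-Energy Optimal Control of Resonant and Non-Resonant Hamiltonian Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic extremals with nonzero minimum-energy control have recently been obtained near two Hamiltonian equilibria by formal expansion and numerical computation. We determine when such extremals exist in general. The system is analytic, of any dimension, and may have arbitrary resonances. We assume that the resonant modes are controllable and that the quadratic energy is definite on them. Controlled periodic extremals then bifurcate if and only if the natural oscillations are not isochronous. The order at which the control first appears is fixed by the uncontrolled system, and every order from two upward occurs. At a simple non-resonant center the controlled family is unique and analytic, has Morse index one, and carries an elliptic pair of Floquet multipliers. Its frequency shift is generically three times that of the Lyapunov family, to leading order. The theory is applied to the planar and elastic pendulums and to the $L_2$ equilibrium of Hill's problem.
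\end{abstract}

\begin{highlights}
\item Under definiteness and controllability, isochronicity is the only obstruction to control-induced periodic orbits.
\item No simplicity, non-resonance or twist condition is needed.
\item The control is cubic in the amplitude at a generic center and quadratic at a generic $1{:}2$ resonance.
\item At a simple center the controlled family is unique, and its index and critical multipliers are determined.
\end{highlights}
\end{frontmatter}

\section{Introduction}

Pontryagin's minimum principle \cite{pontryagin} describes the extremals of a minimum-energy control problem by a Hamiltonian system for the state and the adjoint. This system contains the natural motion as its zero-adjoint subsystem. Its other equilibria and periodic orbits are sustained by the control, and they have been studied in astrodynamics \cite{tsuruta2024,tsuruta2026}.

Small natural oscillations are well understood. The Lyapunov Center Theorem covers a simple non-resonant pair of imaginary eigenvalues \cite{meyer}. Weinstein \cite{weinstein} and Moser \cite{moser} replaced non-resonance by definiteness of the quadratic energy, and Fadell and Rabinowitz \cite{fadell} and Bartsch \cite{bartsch} required only a nonzero signature. These theorems do not produce controlled orbits. In the setting considered here, the Pontryagin Hamiltonian vanishes on all periodic solutions of its linearization, so their hypotheses fail.

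Bando, Tsuruta, Pan and Scheeres \cite{bando} showed that the state--adjoint system doubles the natural spectrum and, under a pairing condition, has a Jordan block at each simple center eigenvalue. For the pendulum and for the planar $L_2$ point of Hill's problem, they found a formal Lindstedt--Poincar\'e solution whose adjoint is cubic in the amplitude, and they confirmed it numerically. Their general theorems concern the linearization. The existence of the nonlinear family, its uniqueness and the range of validity of the cubic law were not established.

We prove a necessary and sufficient condition for this bifurcation under Moser's definiteness hypothesis and a controllability condition, and we find its exact order (Theorem~\ref{thm:main}). The statement fails for every semisimple indefinite quadratic energy (Proposition~\ref{prop:sharp}). We also compare the numbers of controlled and natural orbits (Theorem~\ref{thm:count}). At a simple center we classify all small periodic extremals and compute the critical Floquet multipliers of the controlled ones (Theorems~\ref{thm:simple} and~\ref{thm:floquet}). The proofs use the fact that the reduced control cost is, to leading order, a squared norm of the natural bifurcation function. Natural orbits are therefore minima of the cost, and controlled orbits are found as mountain passes.

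Section~\ref{sec:theory} contains the general results. Section~\ref{sec:pend} treats pendulum systems and Section~\ref{sec:hill} treats Hill's problem. Section~\ref{sec:disc} interprets the results and compares them with earlier work, and Section~\ref{sec:conc} summarizes them.

\section{General theory}\label{sec:theory}

\subsection{Problem setting}

We study the system and cost
\begin{equation}\label{eq:sys}
\dot x=\Sigma^{-1}\nabla E(x)+B(x)u,\qquad J=\frac12\int_0^T|u|^2\,dt,
\end{equation}
where $x\in\mathbb R^m$ and $\Sigma$ is a constant invertible skew-symmetric matrix. The energy $E$ and the input matrix $B$ are real analytic near the origin, with $E(0)=0$ and $\nabla E(0)=0$. Put $S=D^2E(0)$, $A=\Sigma^{-1}S$ and $B_0=B(0)$. The minimum principle gives $u=-B(x)\T p$ and
\begin{equation}\label{eq:pmp}
\dot x=H_p,\quad \dot p=-H_x,\qquad H=p\T\Sigma^{-1}\nabla E(x)-\tfrac12|B(x)\T p|^2 .
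\end{equation}

Fix an eigenvalue $i\omega_0$ of $A$ with $\omega_0>0$. Let $T_0=2\pi/\omega_0$, and let $V=\ker(e^{T_0A}-I)$ be the resonant subspace. We use two hypotheses.
\begin{itemize}
\item[(A1)] The quadratic form $x\T Sx$ is definite on $V$.
\item[(A2)] $\operatorname{rank}\,(A-ij\omega_0I,\ B_0)=m$ for every integer $j$.
\end{itemize}
Since $\ker S\subset V$, (A1) implies that $A$ is invertible and that $\dim V=2n$ is even. Replacing $(\Sigma,E)$ by $(-\Sigma,-E)$ if necessary, we take the form in (A1) to be positive. Hypothesis (A2) is the Hautus test \cite{hautus} at the resonant eigenvalues. At a simple eigenvalue with left eigenvector $\ell$ it reads $\ell\T B_0B_0\T\bar\ell\ne0$, which is the pairing condition of \cite{bando}.

A \emph{periodic extremal} of frequency $\omega$ is a solution of \eqref{eq:pmp} with period $T=2\pi/\omega$, not necessarily minimal. It is \emph{natural} if $u\equiv0$ and \emph{controlled} otherwise. It is \emph{small} if $\sup(|x|+|p|)$ and $|\omega-\omega_0|$ lie below a threshold depending only on the system. Extremals that differ by a time shift are identified. Local minimality and the Morse index refer to $J$ on the set of all $T$-periodic pairs $(x,u)\in H^1\times L^2$ satisfying \eqref{eq:sys}.

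We call $\omega_0$ \emph{isochronous} if the initial points of the $T_0$-periodic solutions of $\dot x=\Sigma^{-1}\nabla E(x)$ contain a manifold of dimension $\dim V$ through the origin.

Three facts on subanalytic sets will be used \cite{bierstone,dries}. Such sets include all those defined from analytic functions on compact boxes by inequalities, Boolean operations and quantifiers.
\begin{itemize}
\item \emph{Curve selection.} If $a$ lies in the closure of a bounded subanalytic set $Z$, there is an analytic arc $c(t)$ with $c(0)=a$ and $c(t)\in Z$ for small $t>0$.
\item \emph{\L ojasiewicz inequality.} If $h$ is analytic and $h(0)=0$, then $|h|^\vartheta=O(\|\nabla h\|)$ near $0$ for some $\vartheta\in(0,1)$.
\item \emph{Hardt triviality.} If $Z\subset\mathbb R^l\times\mathbb R$ is compact and subanalytic, its projection to $\mathbb R$ is a trivial topological bundle over $(0,\mu_0)$ and over $(-\mu_0,0)$ for some $\mu_0>0$.
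\end{itemize}

\subsection{Exact reduction to a finite-dimensional cost}

Let $\tau=\omega t$ and $\mu=\omega-\omega_0$. For $2\pi$-periodic functions, a prime denotes $d/d\tau$ and an overline denotes the mean. We write $\langle a,b\rangle=\overline{a\T b}$ and $\|a\|^2=\langle a,a\rangle$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

The operator $L=\omega_0\Sigma\partial_\tau-S:H^1\to L^2$ is self-adjoint and Fredholm. Its kernel is $N=\{e^{\tau A/\omega_0}v:v\in V\}$ and its range is $N^\perp$. Let $\Pi$ be the orthogonal projection onto $N$. Put $C(x)=\Sigma B(x)$ and $C_0=C(0)$, and define symmetric operators on $N$ by
\[
Qz=\Pi\Sigma z',\qquad Gz=\Pi C_0C_0\T z .
\]
Since $\langle Qz,z\rangle=z(0)\T Sz(0)/\omega_0$, (A1) makes $Q$ positive definite.

Hypothesis (A2) makes $G$ positive definite. Indeed, for $z\in N$ the function $p=\Sigma z$ solves $\omega_0p'=-A\T p$, and $\langle Gz,z\rangle=\|B_0\T p\|^2$. If this vanishes, (A2) forces every Fourier coefficient of $p$ to vanish.

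\paragraph{Natural system}
We first recall the classical Lyapunov--Schmidt reduction \cite{moser,fadell}. For small $z\in N$ and $\mu$, the equation $(I-\Pi)(\omega\Sigma x'-\nabla E(x))=0$ has a unique small solution $x=z+w_0(z,\mu)$ with $w_0\perp N$. It is analytic, and $w_0=O(\kappa\|z\|)$, where
\[
\kappa=\|z\|+|\mu| .
\]
Along this solution set
\[
a(z,\mu)=\tfrac{\omega}{2}\langle\Sigma x',x\rangle-\overline{E(x)},\qquad g=\nabla_za,\qquad h(z)=-a(z,0).
\]
Then $g=\Pi(\omega\Sigma x'-\nabla E(x))$, so the zeros of $g$ are the small natural periodic solutions. From $\partial_\mu a=\frac12\langle\Sigma x',x\rangle$ we get
\begin{equation}\label{eq:g}
g(z,\mu)=\mu\bigl(Qz+e(z,\mu)\bigr)-\nabla h(z),\qquad e=O(\kappa\|z\|),
\end{equation}
with $e$ analytic and $h=O(\|z\|^3)$.

The initial points of the small $T_0$-periodic solutions are the image of $\{\nabla h=0\}$ under the embedding $z\mapsto(z+w_0(z,0))|_{\tau=0}$. Hence $\omega_0$ is isochronous exactly when $h\equiv0$. Otherwise
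\[
h=h_d+O(\|z\|^{d+1}),
\]
where $h_d\ne0$ is homogeneous of degree $d\ge3$. We call $d$ the \emph{order} of $\omega_0$. It does not depend on $B$. If $E_j$ is the first nonzero Taylor term of $E$ of degree $j\ge3$, then $w_0(z,0)=O(\|z\|^{j-1})$, and so
\begin{equation}\label{eq:hj}
h(z)=\overline{E_j(z)}+O(\|z\|^{j+1}).
\end{equation}

\paragraph{State--adjoint system}
Put $p=\Sigma y$ and $W(x,y)=\frac12|C(x)\T y|^2$. Then $u=C(x)\T y$, and \eqref{eq:pmp} becomes
\begin{equation}\label{eq:F}
\begin{aligned}
F_1&:=\omega\Sigma x'-\nabla E(x)-W_y(x,y)=0,\\
F_2&:=\omega\Sigma y'-D^2E(x)y-W_x(x,y)=0 .
\end{aligned}
\end{equation}

\begin{lemma}[Reduced cost]\label{lem:red}
Assume (A2). There is an analytic map $(z,\mu)\mapsto(x,y)\in H^1\times H^1$, defined near the origin and commuting with time shifts, such that $\Pi x=z$ and $F_1=0$. Its mean cost $\phi(z,\mu)=\frac12\|C(x)\T y\|^2$ has the following properties.
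\begin{itemize}
\item[(a)] The small periodic extremals correspond exactly to the small critical points of $\phi(\cdot,\mu)$.
\item[(b)] We have $x=z+O(\kappa\|z\|)$ and $y=G^{-1}g+O(\kappa\|g\|)$ in $H^1$, and
\begin{equation}\label{eq:phi}
\phi=\tfrac12\langle G^{-1}g,g\rangle\,(1+O(\kappa)).
\end{equation}
In particular, an extremal is controlled if and only if $g\ne0$.
\item[(c)] The Morse index of an extremal equals that of $D_z^2\phi$. The kernel of $D_z^2\phi$ is isomorphic to the space of $T$-periodic solutions of the variational equation of \eqref{eq:pmp}.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H^1$ is a Banach algebra, $F_1$ and $F_2$ are analytic maps into $L^2$. They are the $L^2$-gradients, in $y$ and $x$ respectively, of
\[
\mathcal P(x,y,\mu)=\langle y,\omega\Sigma x'-\nabla E(x)\rangle-\overline{W(x,y)}.
\]
Their derivative at the origin is $\bigl(\begin{smallmatrix}L&-C_0C_0\T\\0&L\end{smallmatrix}\bigr)$. Its compression to $N^\perp\times N^\perp$ is triangular and invertible.

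Write $x=z+w$ and $y=\eta+v$, with $z,\eta\in N$ and $w,v\perp N$. The implicit function theorem solves $(I-\Pi)F_1=(I-\Pi)F_2=0$ uniquely for $w,v$ as analytic functions of $(z,\eta,\mu)$. Let $\Psi(z,\eta,\mu)$ be the resulting value of $\mathcal P$. Then $\nabla_\eta\Psi=\Pi F_1$ and $\nabla_z\Psi=\Pi F_2$.

By uniqueness, $v=0$ and $w=w_0$ when $\eta=0$. Linearization at the origin gives $D_\eta v=0$ and $D^2_\eta\Psi=-G$ there. Taylor's formula therefore gives
\begin{equation}\label{eq:Psi}
\Psi=\langle\eta,g(z,\mu)\rangle-\tfrac12\langle\widetilde G(z,\eta,\mu)\eta,\eta\rangle,\qquad \widetilde G(0)=G,
\end{equation}
with $\widetilde G$ analytic. As $G$ is invertible, $\nabla_\eta\Psi=0$ has a unique small solution $\eta(z,\mu)=G^{-1}g+O(\kappa\|g\|)$. This defines the required map, and uniqueness makes it commute with time shifts.

Along this map $F_1=0$, so $\Psi=\frac12\|C\T y\|^2=\phi$ and $\nabla_z\phi=\Pi F_2$. A uniformly small solution of \eqref{eq:F} is small in $H^1$, and (a) follows. Part (b) follows from $w-w_0=O(\|\eta\|)$, $v=O(\kappa\|\eta\|)$ and $g=O(\kappa\|z\|)$.

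For (c), the admissible pairs are the zeros of $\Phi=\omega\Sigma x'-\nabla E(x)-C(x)u$. The map $(w,u)\mapsto Lw-C_0u$, with $w\perp N$, is onto $L^2$ because $G$ is invertible. Hence the small admissible pairs form a manifold on which $\Pi x$ is a submersion. The pairs constructed above form a section of this submersion.

Along the section, the gradient of $\frac12\|u\|^2+\langle y,\Phi\rangle$ in $(x,u)$ is $(F_2,0)$, with $F_2\in N$. Each point of the section is thus critical for the cost on its fiber. Vectors tangent to the fiber satisfy $\|\delta x\|_{H^1}=O(\|\delta u\|)$, so the second variation on the fiber is $\|\delta u\|^2(1+O(\|y\|))$ and is positive definite. At an extremal, differentiating the criticality on fibers along the section shows that the section and the fiber are orthogonal for the second variation. This proves the statement on the index. Finally, $D_z^2\phi$ is obtained from $D(F_1,F_2)$ by two Schur complements, and these preserve the kernel up to isomorphism.
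\end{proof}

\subsection{Existence and order of the controlled family}

The polynomial $h_d$ may be very degenerate. The next lemma supplies compactness without any condition on it. The use of curve selection is in the manner of Milnor \cite{milnor}.

\begin{lemma}[Properness]\label{lem:proper}
Let $Q$ be positive definite, let $h_d$ be a homogeneous polynomial of degree $d\ge3$, and let $\sigma=\pm1$. Put $g_0(\zeta)=\sigma Q\zeta-\nabla h_d(\zeta)$. Then $\|g_0(\zeta)\|\to\infty$ as $\|\zeta\|\to\infty$.
\end{lemma}

\begin{proof}
Otherwise some sublevel set of $\|g_0\|$ is unbounded. Apply curve selection after the inversion $\zeta\mapsto\zeta/\|\zeta\|^2$. This gives a meromorphic arc $\zeta(t)=t^{-\alpha}(\xi+O(t))$, with $\alpha\ge1$ and $\xi\ne0$, on which $g_0$ is bounded as $t\downarrow0$.

Let $q=\frac12\langle Q\zeta,\zeta\rangle$. Then
\[
\frac{d}{dt}(\sigma q-h_d)=\langle g_0,\dot\zeta\rangle=O(t^{-\alpha-1}),
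\]
so $\sigma q-h_d=O(t^{-\alpha})$. Euler's identity gives $2\sigma q-d\,h_d=\langle g_0,\zeta\rangle=O(t^{-\alpha})$. Eliminating $h_d$ yields $(d-2)q=O(t^{-\alpha})$, which contradicts $q\asymp t^{-2\alpha}$.
\end{proof}

We also need a finite-dimensional form of the mountain pass theorem \cite{ambrosetti,pucci}, and include its short proof.

\begin{lemma}[Mountain pass]\label{lem:mp}
Let $\psi$ be smooth on a closed ball $\mathcal B$. Let $c$ be the infimum, over paths in $\mathcal B$ from $\zeta_0$ to $\zeta_1$, of the maximum of $\psi$ on the path. If
\[
\max\{\psi(\zeta_0),\psi(\zeta_1)\}<c<\min_{\partial\mathcal B}\psi,
\]
then $\psi$ has a critical point at level $c$ that is not a local minimum.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the component of $\{\psi<c\}$ containing $\zeta_0$. Let $\mathcal K$ be the intersection, over $c'>c$, of the components of $\{\psi\le c'\}$ containing $\zeta_0$. Then $\mathcal K$ is compact and connected, and it contains $\operatorname{cl}\mathcal U$ and $\zeta_1$. By the definition of $c$, $\zeta_1\notin\operatorname{cl}\mathcal U$.

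Hence some $\zeta\in\partial\mathcal U$ is a limit of points of $\mathcal K\setminus\operatorname{cl}\mathcal U$. It satisfies $\psi(\zeta)=c$ and is not a local minimum. If $\zeta$ were a regular point, then near $\zeta$ the set $\{\psi\le c\}$ would be a half-ball whose interior is connected and meets $\mathcal U$. This half-ball would lie in $\operatorname{cl}\mathcal U$, a contradiction.
\end{proof}

\begin{theorem}[Center theorem for the state--adjoint system]\label{thm:main}
Assume (A1) and (A2). Controlled periodic extremals bifurcate from the equilibrium at frequency $\omega_0$ if and only if $\omega_0$ is not isochronous. More precisely:
\begin{itemize}
\item[(i)] If $\omega_0$ is isochronous, every small periodic extremal is natural.
\item[(ii)] Suppose that $\omega_0$ has order $d$, and let $\sigma=\pm1$ be such that $\sigma h_d$ takes a positive value. For every small $\varepsilon>0$ there is a controlled periodic extremal with
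\[
\omega=\omega_0+\sigma\varepsilon^{d-2},\qquad \|x\|\asymp\varepsilon,\qquad \|p\|\asymp\|u\|\asymp\varepsilon^{d-1}
\]
that is not a local minimizer. These extremals can be chosen as a convergent power series in $\varepsilon^{1/j}$ for some integer $j\ge1$.
\item[(iii)] If $\omega_0$ has order $d$, every small controlled periodic extremal satisfies $\omega-\omega_0=O(\|x\|^{d-2})$ and $\|p\|=O(\|x\|^{d-1})$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) If $h\equiv0$, then \eqref{eq:g} and \eqref{eq:phi} give $\phi=\mu^2\psi$, where $\psi$ is analytic and
\[
\psi=\tfrac12\langle G^{-1}Qz,Qz\rangle+O(\kappa\|z\|^2).
\]
For small $\mu$, the function $\psi(\cdot,\mu)$ is strictly convex on a fixed ball, and its only critical point there is $z=0$. Every small critical point of $\phi$ thus has $\mu=0$ or $z=0$. In both cases $\phi=0$.

(ii) Define $\phi_\varepsilon(\zeta)=\varepsilon^{2-2d}\phi(\varepsilon\zeta,\sigma\varepsilon^{d-2})$. By \eqref{eq:g} and \eqref{eq:phi}, on every bounded set this function extends analytically to $\varepsilon=0$, with
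\[
\phi_0=\tfrac12\langle G^{-1}g_0,g_0\rangle,\qquad g_0=\sigma Q\zeta-\nabla h_d(\zeta).
\]
Let $\xi$ maximize $\sigma h_d$ on the ellipsoid $\langle Q\xi,\xi\rangle=1$. Then $\sigma\nabla h_d(\xi)=\lambda Q\xi$ with $\lambda=d\sigma h_d(\xi)>0$. Hence $\phi_0$ vanishes at $0$ and at $\zeta_1=\lambda^{-1/(d-2)}\xi$.

Since $Dg_0(0)=\sigma Q$ is invertible, $\phi_0\ge2c_0>0$ on a small sphere separating $0$ from $\zeta_1$. Let $c_1$ be the maximum of $\phi_0$ on the segment $[0,\zeta_1]$. By Lemma~\ref{lem:proper}, there is a ball $\mathcal B$ containing this segment and this sphere such that $\phi_0\ge c_1+2$ on $\partial\mathcal B$.

By uniform convergence, Lemma~\ref{lem:mp} applies to $\phi_\varepsilon$ for all small $\varepsilon$, with a level in $[c_0,c_1+1]$. It gives a critical point $\zeta_\varepsilon\in\mathcal B$ that is not a local minimum. These points stay away from $0$, because $\phi_\varepsilon(\zeta_\varepsilon)\ge c_0$. Lemma~\ref{lem:red} turns $z=\varepsilon\zeta_\varepsilon$ into an extremal of the stated size. It is not a local minimizer, since $\phi$ is the mean cost of a continuous family of admissible pairs.

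Consider all $(\zeta,\varepsilon)$, with $\zeta\in\mathcal B$ and $\varepsilon>0$ small, such that $\zeta$ is a critical point of $\phi_\varepsilon$, is not a local minimum, and has value at least $c_0$. This set is subanalytic and its closure meets $\{\varepsilon=0\}$. Curve selection gives an analytic arc in it ending on $\{\varepsilon=0\}$, and the arc can be reparametrized so that $\varepsilon=t^j$.

(iii) At a controlled extremal $\eta\ne0$, and \eqref{eq:Psi} gives $D_zg\,\eta=O(\|\eta\|^2)$. By \eqref{eq:g},
\[
D_zg=\mu Q+O(|\mu|\kappa+\|z\|^{d-2}),\qquad \eta=O(|\mu|\|z\|+\|z\|^{d-1}).
\]
Dividing by $\|\eta\|$ gives $\mu=O(|\mu|\kappa+\|z\|^{d-2})$. Therefore $\mu=O(\|z\|^{d-2})$ and $\eta=O(\|z\|^{d-1})$.
\end{proof}

\begin{corollary}[Mechanical systems]\label{cor:mech}
Let $E$ be the sum of a positive definite kinetic energy and a potential with a nondegenerate critical point at the origin. If $(A,B_0)$ is controllable, Theorem~\ref{thm:main} holds at every linear frequency.
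\end{corollary}

\begin{proof}
The space $V$ is a sum of normal modes of positive stiffness, so (A1) holds. Controllability implies (A2).
\end{proof}

The next result shows that definiteness cannot be weakened to a nonzero signature. The example is modeled on those in which the Lyapunov theorem fails at an indefinite resonance \cite{moser}.

\begin{proposition}[Sharpness of definiteness]\label{prop:sharp}
Suppose that $S$ is invertible, that the eigenvalues of $A$ in $i\omega_0\mathbb Z$ are semisimple, and that $S$ is indefinite on $V$. Then there are a polynomial $E$ with Hessian $S$ and a constant invertible $B$ such that $\omega_0$ is not isochronous and every small periodic extremal is natural.
\end{proposition}

\begin{proof}
Split off the symplectic complement of $V$. Choose coordinates $\zeta\in\mathbb C^n$ on $V$ in which $\Sigma=-i$ and the quadratic energy is $\frac{\omega_0}2\sum k_j|\zeta_j|^2$, with nonzero integers $k_j$ and $k_1>0>k_2$. In these coordinates take $B=I$, and add to the quadratic energy the term
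\[
P=\operatorname{Re}\bigl(\zeta_1^{2|k_2|}\zeta_2^{2k_1}\bigr),
\]
of degree $d\ge4$.

The linear flow on $V$ is orthogonal and preserves $P$. Hence $(F_1,F_2)$ maps $N\times N$ into itself, and $w=v=0$ in Lemma~\ref{lem:red}. Identifying $N$ with $V$, we obtain $h=P$, $Q=\diag(k_j)$ and, exactly, $\phi=\frac12\|\mu Qz-\nabla P\|^2$.

The polynomial $P$ is also invariant under $\zeta_j\mapsto e^{k_js}\zeta_j$ for real $s$, so $\langle Qz,\nabla P\rangle=0$. Euler's identity now gives
\[
\langle\nabla_z\phi,z\rangle=\mu^2\|Qz\|^2+(d-1)\|\nabla P\|^2\ge2\phi .
\]
Thus $\phi=0$ at every critical point.
\end{proof}

\subsection{Number of controlled orbits}

At a resonance there may be several natural families, with different relations between amplitude and frequency. The following theorem takes all of them into account. A nonconstant periodic extremal is \emph{nondegenerate} if its time derivative spans the $T$-periodic solutions of the variational equation.

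\begin{theorem}[Comparison with natural orbits]\label{thm:count}
Assume (A1) and (A2), and fix a small $\rho>0$. For sufficiently small $\mu\ne0$, consider the small periodic extremals of frequency $\omega_0+\mu$ with $0<\|\Pi x\|\le\rho$.
\begin{itemize}
\item[(i)] If one of them is natural, then one of them is controlled.
\item[(ii)] If all of them are nondegenerate, the controlled ones of Morse index one are at least as numerous as the natural ones.
\end{itemize}
\end{theorem}

\begin{proof}
Let $q_0>0$ be the least eigenvalue of $Q$, and let $\vartheta$ be a \L ojasiewicz exponent of $h$. Choose an integer $M\ge1$ with $(M+1)/(M+2)>\vartheta$. We claim that, near the origin,
\begin{equation}\label{eq:wall}
\|g(z,\mu)\|\ge\tfrac12q_0|\mu|\|z\|\qquad\text{whenever }0<|\mu|<\|z\|^M .
\end{equation}
If not, curve selection gives an analytic arc on which the inequality fails, with $\|z\|\asymp t^\alpha$, $|\mu|\asymp t^\gamma$ and $\gamma\ge M\alpha>0$. On this arc $\nabla h=\mu Qz-g+o(|\mu|\|z\|)$, and $z$ and $\dot z$ have the same limiting direction. It follows that $\nabla h=O(t^{\gamma+\alpha})$ and $|dh/dt|\asymp t^{\gamma+2\alpha-1}$, so $|h|\asymp t^{\gamma+2\alpha}$. The \L ojasiewicz inequality gives
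\[
\vartheta\ge\frac{\gamma+\alpha}{\gamma+2\alpha}\ge\frac{M+1}{M+2},
\]
a contradiction. This proves \eqref{eq:wall}.

Let $\mathcal B=\{\|z\|\le\rho\}$. By \eqref{eq:wall}, $\phi\ge c\rho^2\mu^2$ on $\partial\mathcal B$ for some $c>0$. Also, every zero of $g(\cdot,\mu)$ in $\mathcal B$ satisfies $\|z\|\le|\mu|^{1/M}$.

By Hardt triviality for $\{g=0\}$, each such zero is the endpoint of a continuous path $z(s)$ with $g(z(s),s)=0$, where $s$ runs between $0$ and $\mu$. The path tends to $0$ as $s\to0$, since $\|z(s)\|\le|s|^{1/M}$. From $\partial_\mu g=O(\|z\|)$ we get
\[
\phi(z(s),\mu)=O\bigl(|\mu-s|^2\|z(s)\|^2\bigr)=O(|\mu|^{2+2/M}).
\]
Thus, for small $\mu$, every zero of $\phi(\cdot,\mu)$ is joined to the origin strictly below the level $\min_{\partial\mathcal B}\phi$. The origin is a nondegenerate minimum, because $D_zg(0,\mu)=\mu(Q+O(\mu))$. Lemma~\ref{lem:mp} now gives (i).

Under the hypothesis of (ii), the nonzero critical points of $\phi$ form finitely many Morse--Bott circles. Suppose that $l$ of them are natural. A sublevel set just above level zero has $l+1$ components, and these have all merged before the level $\min_{\partial\mathcal B}\phi$ is reached. Passing a circle of index $j$ attaches a $j$-disc bundle along its sphere bundle. The sphere bundle is empty for $j=0$, has at most two components for $j=1$, and is connected for $j\ge2$. Hence at least $l$ circles of index one are passed. Lemma~\ref{lem:red}(c) completes the proof.
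\end{proof}

Suppose that the equilibrium is isolated among the $T_0$-periodic natural solutions. Then \cite[Section~8]{fadell} gives integers $n_\pm\ge0$ with $n_++n_-\ge n$ such that at least $n_\pm$ small nonconstant natural orbits exist for each small $\mu$ with $\pm\mu>0$. Under the hypothesis of (ii), the same bounds hold for controlled orbits of index one.

\subsection{Simple non-resonant centers}

In this subsection we assume (A2), and we assume that $\pm i\omega_0$ are simple and are the only eigenvalues of $A$ in $i\omega_0\mathbb Z$. Then $V$ is a symplectic plane with $\det A|_V>0$, so (A1) holds.

Fix a nonzero $X\in N$. The functions $X$ and $X'$ are orthogonal and have equal norms, and time shifts rotate the plane $N$. Consequently $Q$ and $G$ are scalars, with ratio
\[
\chi=\frac QG=\frac{\langle\Sigma X',X\rangle}{\|B_0\T\Sigma X\|^2}.
\]
We fix the phase and define the amplitude $\varepsilon$ by $\Pi x=\varepsilon X$. Let $\Omega(\varepsilon)$ be the frequency of the Lyapunov family. It is even and analytic, and it is constant exactly in the isochronous case.

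\begin{theorem}[Uniqueness and frequency law]\label{thm:simple}
Let $\Omega(\varepsilon)=\omega_0+\beta\varepsilon^{2k}+O(\varepsilon^{2k+2})$ with $\beta\ne0$. The small controlled periodic extremals form exactly one family. It is analytic in $\varepsilon$ at $\varepsilon=0$, and
\begin{align}
\omega&=\omega_0+(2k+1)\beta\varepsilon^{2k}+O(\varepsilon^{2k+2}),\label{eq:law}\\
x&=\varepsilon X+O(\varepsilon^2),\qquad p=2k\beta\chi\,\varepsilon^{2k+1}\Sigma X+O(\varepsilon^{2k+2}).\label{eq:plaw}
\end{align}
Each of its members has Morse index one.
\end{theorem}

\begin{proof}
By rotation invariance, $a$ and $\phi$ are analytic functions of $s=\varepsilon^2$ and $\mu$. Thus $g$ is a scalar multiple of $z$. By \eqref{eq:g} and the implicit function theorem,
\begin{equation}\label{eq:gsimple}
g=\Gamma(s,\mu)\,(\mu-\delta(s))\,z,\qquad \Gamma(0,0)=Q,
\end{equation}
with $\Gamma$ analytic and $\delta(s)=\Omega-\omega_0=\beta s^k+O(s^{k+1})$. In the coordinates $(s,\mu-\delta(s))$, estimate \eqref{eq:phi} shows that $\phi$ is divisible by $s(\mu-\delta)^2$. That is,
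\begin{equation}\label{eq:phisimple}
\phi=\tfrac12K(s,\mu)\,s\,(\mu-\delta(s))^2,\qquad K_0:=K(0,0)>0,
\end{equation}
with $K$ analytic. Hence
\[
\partial_s\phi=\tfrac12(\mu-\delta)\Lambda,\qquad \Lambda=(K+sK_s)(\mu-\delta)-2sK\delta_s .
\]

The controlled extremals are the solutions of $\Lambda=0$ with $s>0$ and $\mu\ne\delta(s)$. Since $\Lambda(0,0)=0$ and $\Lambda_\mu(0,0)=K_0$, the equation $\Lambda=0$ defines a single analytic curve $\mu(s)$. On it
\[
\mu-\delta=2s\delta_s\,(1+O(s))=2k\beta s^k(1+O(s)),
\]
which is nonzero for small $s>0$. This proves existence, uniqueness and \eqref{eq:law}. Equation \eqref{eq:gsimple} and Lemma~\ref{lem:red}(b) give \eqref{eq:plaw}.

On the same curve $\Lambda_s=-K_0k(2k+1)\beta s^{k-1}+O(s^k)$. Therefore
\[
\partial_s^2\phi=-K_0k^2(2k+1)\beta^2s^{2k-1}(1+O(s))<0 .
\]
The angular direction is null, so the index is one by Lemma~\ref{lem:red}(c).
\end{proof}

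In the generic case $k=1$, the coefficient $\beta$ is found as follows. Let $E_3$ and $E_4$ be the cubic and quartic terms of $E$. The function $\nabla E_3(X)$ has only zeroth and second harmonics, so $LX_2=\nabla E_3(X)$ has a solution $X_2\perp N$, and $w_0(\varepsilon X,0)=\varepsilon^2X_2+O(\varepsilon^3)$. Substitution gives $h(\varepsilon X)=c_4\varepsilon^4+O(\varepsilon^6)$. If $c_4\ne0$, then $k=1$ by \eqref{eq:g}, and
\begin{equation}\label{eq:beta}
c_4=\overline{E_4(X)}+\tfrac12\langle\nabla E_3(X),X_2\rangle,\qquad \beta=\frac{4c_4}{\langle\Sigma X',X\rangle}.
\end{equation}

By the spectral doubling of \cite{bando}, exactly four Floquet multipliers of the controlled family tend to $1$ as $\varepsilon\to0$.

\begin{theorem}[Critical Floquet multipliers]\label{thm:floquet}
In the setting of Theorem~\ref{thm:simple}, these four multipliers are $1$, $1$ and $e^{\pm i\nu T}$, where $\nu$ is real and
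\[
\nu=2k\sqrt{2k+2}\,|\beta|\,\varepsilon^{2k}(1+O(\varepsilon)).
\]
\end{theorem}

\begin{proof}
A number $\lambda$ is a Floquet exponent exactly when the complexified operator $D(F_1,F_2)+\lambda\diag(\Sigma,\Sigma)$ has a kernel. For small $\lambda$ and $\varepsilon$, eliminate the components in $N^\perp\times N^\perp$. The Schur complement is an analytic $4\times4$ matrix $\mathcal R(\lambda,\varepsilon)$, which is singular exactly at the exponents. We denote its $2\times2$ blocks in the basis $(X,X')$ by $\mathcal R_{ij}$, and put $\Delta=2k\beta\varepsilon^{2k}$.

At $\lambda=0$, $\mathcal R$ is the Jacobian of $(\nabla_\eta\Psi,\nabla_z\Psi)$ with respect to $(z,\eta)$. Write $z=\xi_1X+\xi_2X'$. By \eqref{eq:gsimple}, the leading part of $g$ is $Q(\mu-\beta|\xi|^{2k})\xi$. We evaluate the derivatives of \eqref{eq:Psi} at $\xi=(\varepsilon,0)$, with $\mu$ given by \eqref{eq:law} and $\eta=\chi\Delta\varepsilon(X+O(\varepsilon))$. The result is
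\begin{align*}
\mathcal R_{11}(0,\varepsilon),\ \mathcal R_{22}(0,\varepsilon)&=Q\Delta\bigl[\diag(0,1)+O(\varepsilon)\bigr],\\
\mathcal R_{12}(0,\varepsilon)&=-G\bigl[I+O(\varepsilon)\bigr],\\
\mathcal R_{21}(0,\varepsilon)&=-\frac{Q^2\Delta^2}{G}\bigl[\diag(2k+1,1)+O(\varepsilon)\bigr].
\end{align*}
The term containing $\widetilde G$ contributes $O(\|\eta\|)$ to the diagonal blocks and $O(\|\eta\|^2)$ to $\mathcal R_{21}$. Both are included in the remainders.

Next we estimate the dependence on $\lambda$. An upper triangular operator has an upper triangular Schur complement, whose diagonal blocks are the Schur complements of its own diagonal blocks. At $\varepsilon=0$ the operator is triangular with diagonal blocks $L+\lambda\Sigma$. Hence
\[
\mathcal R_{jj}(\lambda,\varepsilon)-\mathcal R_{jj}(0,\varepsilon)=\lambda\bigl[\Pi\Sigma|_N+O(\varepsilon+|\lambda|)\bigr],\qquad
\Pi\Sigma|_N=Q\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
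\]
For $\varepsilon>0$, the lower left block $D_xF_2$ of the operator is $O(\|y\|_{H^1})=O(\Delta\varepsilon)$. Therefore $\mathcal R_{21}=O(\Delta\varepsilon)$ uniformly on a fixed complex disc in $\lambda$. Cauchy's estimate gives $\mathcal R_{21}(\lambda,\varepsilon)-\mathcal R_{21}(0,\varepsilon)=O(\lambda\Delta\varepsilon)$. The block $\mathcal R_{12}$ changes by $O(\lambda)$.

Set $\lambda=\Delta\theta$ and $Z=\bigl(\begin{smallmatrix}0&\theta\\-\theta&1\end{smallmatrix}\bigr)$. Uniformly for bounded $\theta$,
\begin{align*}
(Q\Delta)^{-4}\det\mathcal R&=\det\bigl(Z^2-\diag(2k+1,1)\bigr)+O(\varepsilon)\\
&=\theta^2(\theta^2+2k+2)+O(\varepsilon).
\end{align*}
By Rouch\'e's theorem there are roots $\theta=\pm i\sqrt{2k+2}+O(\varepsilon)$. They give one multiplier in the open upper half-plane and one in the open lower half-plane. The other two multipliers equal $1$, since \eqref{eq:pmp} is autonomous and Hamiltonian. The set of multipliers is invariant under inversion in the unit circle, which preserves each half-plane. Both nonreal multipliers therefore lie on the unit circle.
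\end{proof}

\section{Application I: pendulum systems}\label{sec:pend}

\subsection{Planar pendulum}

For $\ddot q+\sin q=u$, take $x=(q,\dot q)$, $E=\frac12\dot q^2+1-\cos q$ and $\Sigma=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$. With $X=(\cos\tau,-\sin\tau)$ we have $\langle\Sigma X',X\rangle=1$ and $\chi=2$. Equation \eqref{eq:beta} gives $c_4=-1/64$ and $\beta=-1/16$. By Theorem~\ref{thm:simple} there is exactly one small controlled family, and
\[
\omega=1-\tfrac3{16}\varepsilon^2+O(\varepsilon^4),\qquad
p=-\tfrac14\varepsilon^3(\sin\tau,\cos\tau)+O(\varepsilon^4).
\]
The coefficients found formally in \cite{bando} thus belong to a convergent expansion. By Theorem~\ref{thm:floquet} the orbits are elliptic, with $\nu=\frac14\varepsilon^2+O(\varepsilon^3)$.

\subsection{Elastic pendulum and higher resonances}

Consider a unit mass under unit gravity, on a spring of stiffness $4$ and rest length $3/4$, with a control force in the plane. Let $q_1$ and $q_2$ be the horizontal and downward displacements from equilibrium. Up to a constant, the potential is
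\[
2\Bigl(\sqrt{q_1^2+(1+q_2)^2}-\tfrac34\Bigr)^2-q_2-\tfrac18=\tfrac12q_1^2+2q_2^2+\tfrac32q_1^2q_2+O(|q|^4).
\]
The linear frequencies are $1$ and $2$, and Corollary~\ref{cor:mech} applies with $\omega_0=1$. On the linear solution $q=(\cos\tau,\cos2\tau)$, the cubic term has mean $3/8$. Hence $d=3$ by \eqref{eq:hj}. Since $h_3$ is odd, both signs of $\sigma$ are allowed. There are therefore controlled families with
\[
\omega=1\pm\varepsilon,\qquad\|x\|\asymp\varepsilon,\qquad\|u\|\asymp\varepsilon^2 .
\]
The control is quadratic in the amplitude, although all natural eigenvalues are simple and satisfy the pairing condition.

More generally, for an integer $j\ge2$ take the potential $\frac12(q_1^2+j^2q_2^2)+q_1^jq_2$. The mean of $\cos^j\tau\cos j\tau$ is $2^{-j}$, so $d=j+1$. By Theorem~\ref{thm:main}, the control first appears at order exactly $j$.

\section{Application II: the planar $L_2$ equilibrium of Hill's problem}\label{sec:hill}

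\subsection{Optimal control problem}

The controlled equations are $\ddot r-2J_a\dot r=\nabla U(r)+u$, with $U=1/|r|+\frac32r_1^2$. For $x=(r,\dot r)$ they have the form \eqref{eq:sys}, with $E=\frac12|\dot r|^2-U$ up to a constant and
\[
J_a=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}2J_a&-I\\I&0\end{pmatrix},\qquad
B=\begin{pmatrix}0\\I\end{pmatrix}.
\]
Let $q$ be the displacement from $L_2=(3^{-1/3},0)$. The Hessian of $U$ there is $\diag(9,-3)$, and the next Taylor terms are
\[
U_3=-3^{4/3}\bigl(q_1^3-\tfrac32q_1q_2^2\bigr),\qquad
U_4=3^{5/3}\bigl(q_1^4-3q_1^2q_2^2+\tfrac38q_2^4\bigr).
\]
The spectrum consists of a real pair and $\pm i\omega_0$, where $\omega_0^2=2\sqrt7-1$. The linearization is controllable, so the hypotheses of Section~2.5 hold.

\subsection{Closed-form coefficients}

Take $X=(R_1,\omega_0R_1')$, where $R_1=(\cos\tau,c\sin\tau)$ and $c=-(4+\sqrt7)/\omega_0$. Then $c^2=5+2\sqrt7$ and $B\T\Sigma X=R_1$, and
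\[
\langle\Sigma X',X\rangle=\omega_0(1+c^2)+2c=\frac{14+8\sqrt7}{\omega_0},\qquad
\chi=\frac{5\sqrt7-7}{\omega_0}.
\]

Only the natural second-order correction is needed, and it is computed as in \cite{richardson}. The position part $R_2$ of $X_2$ solves
\[
\omega_0^2R_2''-2\omega_0J_aR_2'-\diag(9,-3)R_2=\nabla U_3(R_1),
\]
where
\[
\nabla U_3(R_1)=\tfrac94\,3^{1/3}\bigl(3+2\sqrt7-(7+2\sqrt7)\cos2\tau,\ 2c\sin2\tau\bigr).
\]
With $R_2=3^{1/3}(a_0+a_2\cos2\tau,\ b_2\sin2\tau)$, matching harmonics gives $a_0=-(3+2\sqrt7)/4$ and
\[
(8\sqrt7+5)a_2+4\omega_0b_2=\tfrac94(7+2\sqrt7),\qquad
4\omega_0a_2+(8\sqrt7-7)b_2=-\tfrac92c .
\]
The solution is
\[
a_2=\frac{3(31+34\sqrt7)}{4(143-16\sqrt7)},\qquad
c\,b_2=-\frac{3(53+20\sqrt7)}{2(143-16\sqrt7)}.
\]
Since $E_3=-U_3$ and $E_4=-U_4$, the two terms of $c_4$ in \eqref{eq:beta} give
\[
-\frac{c_4}{3^{2/3}}=\frac{1143+396\sqrt7}{64}-\frac{632181+218076\sqrt7}{44224}=\frac{19704+6945\sqrt7}{5528}.
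\]
This is nonzero, so $k=1$ and
\[
\beta=-3^{2/3}\,\omega_0\,\frac{18844+10067\sqrt7}{58044}.
\]

By Theorem~\ref{thm:simple}, the unique small controlled family has $\omega=\omega_0+3\beta\varepsilon^2+O(\varepsilon^4)$. Its velocity adjoint is
\[
p_v=-3^{2/3}\,\frac{10497+1131\sqrt7}{1382}\,\varepsilon^3R_1+O(\varepsilon^4).
\]
These two exact coefficients agree with the decimal values $-10.129$ and $-20.303$ reported in \cite{bando}. The orbits have an elliptic pair of multipliers with $\nu=4|\beta|\varepsilon^2+O(\varepsilon^3)$. Four other multipliers come from the doubled real eigenvalues and remain off the unit circle.

\section{Discussion}\label{sec:disc}

\subsection{Physical interpretation}

By \eqref{eq:phisimple}, the force needed to sustain amplitude $\varepsilon$ at frequency $\omega$ is proportional, to leading order, to $\varepsilon|\omega-\Omega(\varepsilon)|$. At a fixed frequency it vanishes at rest and on the natural orbit. Between them it has a maximum, where $\omega=\Omega+\varepsilon\,d\Omega/d\varepsilon$. The controlled orbit lies at this maximum. This accounts for the factor $2k+1$ in \eqref{eq:law} and for the Morse index. The orbit is a saddle of the periodic problem, and its cost is the height of the local barrier between the two motions that cost nothing.

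For $k=1$ the same relation is familiar from the harmonically forced Duffing oscillator. There it locates the vertical tangents of the undamped response curves \cite[Section~29]{landau}.

\subsection{Relation to previous studies}

The Jordan-block criterion, the cubic families in the two examples and the values of their leading coefficients are due to Bando et al.\ \cite{bando}. Theorem~\ref{thm:simple} proves that these families exist and are unique. It also replaces their fifth-order solvability calculation by a formula in the natural frequency shift. Theorem~\ref{thm:main} covers multiple and resonant eigenvalues and arbitrarily degenerate nonlinearities. It shows that the pairing condition alone guarantees neither existence nor cubic order.

Sakamoto \cite{sakamoto} computed a normal form for the state--adjoint system of a pendulum and studied the instability of its equilibrium. He found numerically that the natural orbits have a single Jordan block of size four at the multiplier $1$. Theorem~\ref{thm:floquet} shows that, on the controlled family, two of these four multipliers move along the unit circle. The linear part at a simple center is that of the Hamiltonian Hopf bifurcation \cite{meer}. The generic theory of that bifurcation requires a nonzero quartic normal-form term along the eigenvectors, whereas here $H(x,0)$ vanishes identically.

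\section{Conclusion}\label{sec:conc}

Suppose that the resonant modes of an analytic Hamiltonian equilibrium are controllable and have definite energy. Then minimum-energy control creates small periodic extremals exactly when the natural oscillations are not isochronous. The control first appears at order $d-1$, where $d$ is the order of the natural reduced action. At a simple non-resonant center the family is unique, and its leading coefficients, Morse index and critical multipliers are explicit. All of these results are local. Whether the count in Theorem~\ref{thm:count}(ii) has an analogue without nondegeneracy is not settled here.

\begin{thebibliography}{99}
\bibitem{pontryagin} L.~S. Pontryagin, V.~G. Boltyanskii, R.~V. Gamkrelidze, E.~F. Mishchenko, The Mathematical Theory of Optimal Processes, Interscience, New York, 1962.
\bibitem{tsuruta2024} A.~Tsuruta, M.~Bando, S.~Hokamoto, D.~J. Scheeres, New equilibria and dynamic structures under continuous optimal feedback control, J. Guid. Control Dyn. 47 (2024) 2029--2040.
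\bibitem{tsuruta2026} A.~Tsuruta, S.~Pan, M.~Bando, S.~Hokamoto, D.~J. Scheeres, Periodic and quasi-periodic orbits induced by optimal control in the Hill three-body problem, Celest. Mech. Dyn. Astron. 138 (2026) 38.
\bibitem{meyer} K.~R. Meyer, G.~R. Hall, D.~Offin, Introduction to Hamiltonian Dynamical Systems and the N-Body Problem, 2nd ed., Springer, New York, 2009.
\bibitem{weinstein} A.~Weinstein, Normal modes for nonlinear Hamiltonian systems, Invent. Math. 20 (1973) 47--57.
\bibitem{moser} J.~Moser, Periodic orbits near an equilibrium and a theorem by Alan Weinstein, Comm. Pure Appl. Math. 29 (1976) 727--747.
\bibitem{fadell} E.~R. Fadell, P.~H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, Invent. Math. 45 (1978) 139--174.
\bibitem{bartsch} T.~Bartsch, A generalization of the Weinstein--Moser theorems on periodic orbits of a Hamiltonian system near an equilibrium, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997) 691--718.
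\bibitem{bando} M.~Bando, A.~Tsuruta, S.~Pan, D.~J. Scheeres, Jordan-block degeneracy and cubic-order bifurcating periodic orbits in minimum-energy optimal control of Hamiltonian equilibria, arXiv:2609.22800 (2026).
\bibitem{hautus} M.~L.~J. Hautus, Controllability and observability conditions of linear autonomous systems, Indag. Math. 31 (1969) 443--448.
\bibitem{bierstone} E.~Bierstone, P.~D. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988) 5--42.
\bibitem{dries} L.~van den Dries, C.~Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996) 497--540.
\bibitem{milnor} J.~Milnor, Singular Points of Complex Hypersurfaces, Princeton University Press, 1968.
\bibitem{ambrosetti} A.~Ambrosetti, P.~H. Rabinowitz, Dual variational methods in critical point theory and applications, J. Funct. Anal. 14 (1973) 349--381.
\bibitem{pucci} P.~Pucci, J.~Serrin, Extensions of the mountain pass theorem, J. Funct. Anal. 59 (1984) 185--210.
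\bibitem{richardson} D.~L. Richardson, Analytic construction of periodic orbits about the collinear points, Celest. Mech. 22 (1980) 241--253.
\bibitem{landau} L.~D. Landau, E.~M. Lifshitz, Mechanics, 3rd ed., Pergamon, Oxford, 1976.
\bibitem{sakamoto} N.~Sakamoto, Maximally degenerate Floquet structure and possible nonexistence of optimal control in a pendulum swing-up problem, arXiv:2403.16156.
\bibitem{meer} J.~C. van der Meer, The Hamiltonian Hopf Bifurcation, Lecture Notes in Mathematics 1160, Springer, Berlin, 1985.
\end{thebibliography}

\end{document}
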